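\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\da}{^\dagger}
\newcommand{\ii}{{\rm i}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Optimal squeezing of light by two-level atoms in a resonator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the strongest squeezing that a laser-driven array of two-level atoms can produce at the output of a resonator, in the limit of many atoms and at a given collective cooperativity $C$. The optimization covers the laser intensity, both detunings, the cavity linewidth, and the detected frequency and quadrature. Spontaneous emission is included at all orders in the saturation. At zero frequency, where the array works as a degenerate parametric amplifier, the lowest noise is asymptotically $\frac53(3C)^{-1/5}$ times the shot noise. At a Mollow sideband of saturated atoms it falls to $28.0/C$. We give an explicit expression for this value and prove that, for all sufficiently large $C$, no choice of the parameters goes below it. The same limits hold for the single-mode model of optical bistability.
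\end{abstract}

\maketitle

\section{Introduction}

Two-level atoms in a resonator form one of the simplest media that generate squeezed light. Their non-linearity and their noise have a common origin, since a drive that saturates the transition also makes it fluoresce. How far the noise of the light can be reduced is therefore a question that can be answered from first principles.

Fern\'andez-Vidal, Zippilli, and Morigi showed that two transversally driven atoms, half a wavelength apart, act as a parametric amplifier, and conjectured that more atoms would perform better~\cite{FZM}. Habibian, Zippilli, and Morigi extended the analysis to weakly excited arrays and found that the squeezing grows with the atom number~\cite{Habibian}. The analytical spectra of both works are perturbative in the drive and describe spontaneous emission as a linear loss. Beyond this regime, linearized spectra have long been available from the theories of optical bistability and four-wave mixing~\cite{Drummond,Reid85,Reid86,Orozco,Castelli}. These studies recognized that fluorescence at line center limits the squeezing, and that detection at finite frequency can avoid it. More recently, side-driven ensembles have been explored numerically~\cite{ElElla}, and transient squeezing by collective emission has been analyzed~\cite{Shah}. To our knowledge, the best stationary squeezing compatible with a given cooperativity has not been determined.

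Here we solve this optimization problem in the limit of many atoms. We write the noise spectrum, at any saturation, as a sum of squares of amplitudes that obey a few linear equations. This form yields lower bounds over the whole parameter space, together with stable operating points that reach them. The operating point of Ref.~\cite{FZM}, zero frequency, can improve only as the fifth root of the cooperativity $C$, see Eq.~(\ref{S0}). The global optimum scales as $1/C$ and is given exactly, for large $C$, by Eq.~(\ref{main}).

Section~\ref{Sec:model} defines the model, and Sec.~\ref{Sec:response} gives the spectrum at the cavity output. The optimization is carried out in Sec.~\ref{Sec:opt}. Section~\ref{Sec:finite} discusses losses and finite atom numbers, and Sec.~\ref{Sec:concl} concludes. The longer derivations and the proofs of the lower bounds are collected in the appendices.

\section{The theoretical model}
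\label{Sec:model}

We consider $N$ identical atoms at fixed positions $x_j$ on the axis of a standing-wave cavity. Atom $j$ has lowering operator $\sigma_j$ and couples with strength $g_j=g\cos(kx_j)$ to a cavity mode with annihilation operator $a$. A transverse laser drives all atoms with the same amplitude $\Omega$. It is detuned by $\Delta$ from the atoms and by $\delta_c$ from the cavity.

\subsection{Master equation}

In the frame of the laser, and with $\hbar=1$, the Hamiltonian is
\begin{align}
H={}&-\delta_c a\da a+\sum_j\big[-\Delta\sigma_j\da\sigma_j+\Omega(\sigma_j+\sigma_j\da)\big]\nonumber\\
&+\sum_j g_j(a\da\sigma_j+\sigma_j\da a).
\end{align}
The density matrix obeys
\begin{equation}\label{ME}
\dot\rho=-\ii[H,\rho]+2\kappa{\cal D}[a]\rho+\gamma\sum_j{\cal D}[\sigma_j]\rho\equiv{\cal L}\rho,
\end{equation}
where ${\cal D}[L]\rho=L\rho L\da-\frac12\{L\da L,\rho\}$. The output field is $a_{\rm out}=\sqrt{2\kappa}\,a-a_{\rm in}$, with $a_{\rm in}$ in the vacuum~\cite{Gardiner}. The collective coupling $G$ and the cooperativity $C$ are defined by
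\begin{equation}
G^2=\sum_j g_j^2,\qquad C=\frac{2G^2}{\kappa\gamma}.
\end{equation}
From now on all frequencies are in units of $\gamma/2$, so that $C=G^2/\kappa$.

\subsection{Atomic patterns and collective fluctuations}

We assume $\sum_jg_j=0$, so that there is no coherent scattering into the cavity. The $\lambda/2$-spaced pattern with even $N$ is an example. We let $N\to\infty$ at fixed $G$, with $\max_j|g_j|=O(N^{-1/2})$.

To leading order each atom then feels only the laser. We denote by ${\cal A}$ the Heisenberg generator of one driven, decaying atom, and by $\av{\cdot}_0$ the average in its steady state. With the saturation parameter
\begin{equation}
s=\frac{2\Omega^2}{1+\Delta^2},
\end{equation}
one has $\av{\sigma_z}_0=-1/(1+s)$. To a single-atom operator $O$ we associate the collective fluctuation $\hat O=\sum_j(g_j/G)(O_j-\av{O}_0)$. For $N\to\infty$ the Heisenberg-Langevin equations become linear:
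\begin{align}
\dot a&=(\ii\delta_c-\kappa)a-\ii G\hat\sigma+\sqrt{2\kappa}\,a_{\rm in},\label{HLa}\\
\dot{\hat O}&=\widehat{{\cal A}O}+\ii G(V_2a\da-V_1a)+F_O.\label{HLO}
\end{align}
Here
\begin{equation}\label{Vdef}
V_1=\av{[O,\sigma\da]}_0,\qquad V_2=\av{[\sigma,O]}_0.
\end{equation}
The force $F_O$ is uncorrelated with $a_{\rm in}$. It satisfies $\av{F_O(t)F_O\da(t')}=2Q_1\delta(t-t')$ and $\av{F_O\da(t)F_O(t')}=2Q_2\delta(t-t')$, with
\begin{equation}\label{Qdef}
Q_1=\av{[O,\sigma\da][O,\sigma\da]\da}_0,\quad Q_2=\av{[\sigma,O]\da[\sigma,O]}_0.
\end{equation}
Limits of this type go back to Hepp and Lieb~\cite{Hepp}. Appendix~\ref{app:N} shows that the error is $O(N^{-1/2})$ over any fixed time, with no assumption on $s$. We call the system stable when all five eigenmodes of $a,a\da,\hat\sigma,\hat\sigma\da,\hat\sigma_z$ are damped.

The same equations apply when all $g_j$ are equal, as in the $\lambda$-spaced pattern or in the cavity-driven model of optical bistability. One displaces $a$ by its value at a stationary mean-field solution, and $\Omega$ becomes the total field seen by the atoms. Any value of this field is realized by a suitable external drive, so all results below cover these cases as well.

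\section{Non-linear response of the saturated array}
\label{Sec:response}

\subsection{Squeezing spectrum at the cavity output}

We write the detected quadrature as $X=f_1a_{\rm out}-f_2a_{\rm out}\da$, with $f_1={\rm e}^{-\ii\phi}$ and $f_2=-{\rm e}^{\ii\phi}$. Its spectrum is
\begin{equation}\label{Sdef}
S(\omega)=\lim_{T\to\infty}\lim_{N\to\infty}\frac1T\av{X_TX_T\da},
\end{equation}
where $X_T=\int_0^T dt\,{\rm e}^{\ii\omega t}X(t)$. Shot noise corresponds to $S=1$. A common phase of $f_1$ and $f_2$ does not affect $S$, so they may be any two numbers of unit modulus.

Let $z=2-\ii\omega$, $C'=C/(1+s)$, and $\xi_{1,2}=(\omega\pm\delta_c)/\kappa$. We introduce amplitudes $Y_n,V_n,W_n$, with $n=1,2$, that solve the atomic equations
\begin{subequations}\label{at}
\begin{align}
C'Y_1&=zW_1-(1+\ii\Delta)V_1,\label{at1}\\
C'Y_2&=zW_2-(1-\ii\Delta)V_2,\label{at2}\\
z(W_1-V_1)&=s(1-\ii\Delta)(W_1-W_2),\label{at3}\\
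z(W_2-V_2)&=-s(1+\ii\Delta)(W_1-W_2),\label{at4}
\end{align}
\end{subequations}
and the cavity equations
\begin{equation}\label{cav}
(1-\ii\xi_n)Y_n+V_n=2f_n.
\end{equation}
As shown in App.~\ref{app:S}, the spectrum of a stable system is then
\begin{equation}\label{S}
S=|r_n|^2+\frac{Q_n}{C},\quad Q_n=(1+s)\big(|V_n|^2+s|W_n|^2\big),
\end{equation}
where $r_n=Y_n-f_n$. This holds for both $n=1$ and $n=2$. The first term is reflected vacuum noise, and the second is due to spontaneous emission. Equation~(\ref{S}) is a compact rewriting of the linearized theory of Refs.~\cite{Reid86,Orozco,Castelli}. Its advantage is that every term is non-negative.

We will repeatedly use two consequences of Eq.~(\ref{cav}):
\begin{align}
V_n&=(1+\ii\xi_n)Y_n-2r_n,\label{match}\\
p_n&\equiv\re(Y_n^*V_n)=1-|r_n|^2.\label{flux}
\end{align}
Since $|Y_n|\le1+|r_n|$, the second one implies
\begin{equation}\label{tri}
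|V_n|\ge1-|r_n|.
\end{equation}

Solving Eqs.~(\ref{at}) gives $V_n=\sum_m\chi_{nm}Y_m$, where $\chi$ is the susceptibility of a driven atom~\cite{Mollow}:
\begin{align}
\chi_{11}&=C'[z(1-\ii\omega+\ii\Delta)+\ii\omega s(1-\ii\Delta)]/P,\nonumber\\
\chi_{12}&=C'zs(1-\ii\Delta)/P,\label{chi}\\
P&=z[(1-\ii\omega)^2+\Delta^2]+2s(1+\Delta^2)(1-\ii\omega).\nonumber
\end{align}
The elements $\chi_{22}$ and $\chi_{21}$ follow from $\chi_{11}$ and $\chi_{12}$ by $\Delta\to-\Delta$. The eigenfrequencies of the system are the five roots of the polynomial
\begin{equation}\label{char}
P(\omega)\det[{\rm diag}(1-\ii\xi_1,1-\ii\xi_2)+\chi(\omega)].
\end{equation}
Stability means that all of them have $\im\omega<0$.

\subsection{The parametric-amplifier regime}

For $s\ll1$ and $|\Delta|\gg1,|\omega|$, Eq.~(\ref{chi}) gives the loss rate $\kappa\,\re\chi_{11}\simeq G^2/\Delta^2$ and the parametric gain $\kappa|\chi_{12}|\simeq2G^2\Omega^2/|\Delta|^3$. With $G^2=2g^2$ these are the rates $\gamma'$ and $|\alpha|$ of Ref.~\cite{FZM}.

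The parametric-amplifier model omits the term $s|W_n|^2$ of Eq.~(\ref{S}). In the same regime $W_1-V_1\simeq sC(Y_1+Y_2)/z$, so this term contains the contribution
\begin{equation}
Cs^3\,\frac{|Y_1+Y_2|^2}{4+\omega^2}.
\end{equation}
This is the inelastic central line of the Mollow triplet. It is the many-atom counterpart of the narrow peak noticed in the numerics of Ref.~\cite{FZM}. Although it is of third order in $s$, it is multiplied by $C$ and cannot be dropped in an optimization.

\section{Optimal squeezing}
\label{Sec:opt}

We now fix $C$ and vary $\Omega,\Delta,\delta_c,\kappa$, and $\phi$ over all values for which the system is stable. We denote by $S_0(C)$ the infimum of $S(0)$, and by $S_{\rm opt}(C)$ the infimum when $\omega$ is varied too.

\subsection{Squeezing at zero frequency}

At $\omega=0$, linear absorption adds noise of order $1/(Cs^2)$ and the central Mollow line adds noise of order $Cs^3$. This competition was identified by Reid and Walls~\cite{Reid85}. In App.~\ref{app:zero} we prove that no other regime does better, and that
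\begin{equation}\label{S0}
S_0(C)=\tfrac53\,(3C)^{-1/5}\,[1+o(1)],\qquad C\to\infty.
\end{equation}
The optimum is reached in a good cavity, with $s\simeq2(3C)^{-2/5}$ and $|\Delta|\simeq(3C)^{3/5}/\sqrt3$. At this operating point a tenfold increase of $C$ gains only 2~dB asymptotically.

\subsection{Squeezing at the Mollow sidebands}
\label{Sec:side}

We now drive the atoms strongly. We parametrize the saturation by $c\in(0,1)$ and define
\begin{gather}
c=\frac{1}{\sqrt{1+2s}},\qquad q=\frac{1+c}{1-c},\nonumber\\
M(c)=(1+s)(1+sc^2)=\frac{(1+c^2)(3-c^2)}{4c^2},\label{defs}\\
K(c)=q^2M(c).\nonumber
\end{gather}
We set $\Delta=-c\Lambda$ and let $\Lambda\to\infty$ at fixed $C$ and $c$. Then $\Lambda$ is the generalized Rabi frequency, and $c$ is the cosine of the dressing angle. For $\omega=\Lambda+\varpi$ with bounded $\varpi$, one has $P\simeq-2\Lambda^2(\gamma_2-\ii\varpi)$, where $\gamma_2=(3-c^2)/2$. Equation~(\ref{chi}) reduces to
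\begin{gather}
V_{1,2}=(1\pm c)V_+,\nonumber\\
(\gamma_2-\ii\varpi)V_+=B\,[(1+c)Y_1-(1-c)Y_2],\label{side}
\end{gather}
with $B=C'/(4c)$, so that $\gamma_2/B=4cM/C$. Equations~(\ref{at1}) and (\ref{at2}) give $W_1=cV_1$ and $W_2=-cV_2$. Hence $Q_n=M|V_n|^2$.

The dressed atoms exchange excitations with one sideband, with weight $(1+c)^2$, and create pairs with the other, with weight $(1-c)^2$. Such a coupling to a Bogoliubov mode was used for reservoir engineering in Ref.~\cite{Pielawa}, and cavities tuned to a Mollow sideband were considered in Refs.~\cite{Grunwald,ElElla}. We put the cavity on resonance with the weak process and use its linewidth to slow the strong one, until the two rates almost balance. Nearly balanced rates are also what produces large output entanglement in optomechanics~\cite{Wang}.

Specifically, we choose
\begin{gather}
\delta_c=\Lambda,\qquad\kappa=2\Lambda/\xi,\qquad\xi=\sqrt{q^2v^2-1},\nonumber\\
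v=\Big[1+\sqrt{(K-M)/C}\Big]^{-1}.\label{choice}
\end{gather}
Since $K-M=4cM/(1-c)^2$, the number $\xi$ is real and positive when $C>M/c$. In the limit, $\xi_1=\xi$ and $\xi_2=0$. With the quadrature $f_2=(1+\ii\xi)f_1/(qv)$, Eqs.~(\ref{cav}) are solved by
\begin{align*}
Y_1&=f_1,&V_1&=(1+\ii\xi)f_1,\\
Y_2&=(2-v)f_2,&V_2&=vf_2,
\end{align*}
and $V_1=qV_2$ as required. The second line of Eq.~(\ref{side}) becomes
\begin{equation}
\gamma_2-\ii\varpi=B(1-c)^2\,\frac{(1-v)^2-\ii\xi}{v^2}.
\end{equation}
Its real part holds by the choice of $v$. Its imaginary part fixes the detection frequency, $\varpi=\varpi_0\equiv B(1-c)^2\xi/v^2$. There $r_1=0$, and the noise is
\begin{equation}\label{Sc}
S_c=\frac{Kv^2}{C}=(1-v)^2+\frac{Mv^2}{C}.
\end{equation}

Away from $\varpi_0$, eliminating $Y_n$ shows that $V_+$ is multiplied by $\Gamma/[\Gamma-\ii(\varpi-\varpi_0)]$, where
\begin{equation}\label{Gamma}
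\Gamma=\gamma_2+B(1-c)^2(v^{-2}-1)=\frac{3-c^2}{1-v}>0.
\end{equation}
The spectrum is therefore a Lorentzian dip,
\begin{equation}
S(\omega)=1-\frac{(1-S_c)\,\Gamma^2}{\Gamma^2+(\omega-\Lambda-\varpi_0)^2}.
\end{equation}

The system is stable for large $\Lambda$. To see this we apply Hurwitz's theorem to the polynomial~(\ref{char}). Equation~(\ref{side}) gives one root near $\Lambda+\varpi_0-\ii\Gamma$, and the symmetry $\omega\to-\omega^*$ gives a second. Near $\omega=\pm\Lambda-\ii\kappa$ one has $\chi=O(1/\Lambda)$, so the two cavity roots are displaced by $o(\Lambda)$. For bounded $\omega$ one has $P/\Lambda^2\to1+c^2-\ii\omega$, and $\chi\to0$ away from the zero of this limit. The fifth root thus tends to $-\ii(1+c^2)$. All five lie in the lower half plane.

\subsection{The global optimum}

Our main result is that this operating point cannot be improved. There is a constant $C_0$ such that, for all $C\ge C_0$,
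\begin{equation}\label{main}
\boxed{\ \frac{1}{\sqrt{S_{\rm opt}(C)}}=\max_{0<c<1}\left[\sqrt{\frac{C}{K(c)}}+\frac{2\sqrt c}{1+c}\right]\ }
\end{equation}
with
\begin{equation}
K(c)=\frac{(1+c)^2(1+c^2)(3-c^2)}{4c^2(1-c)^2}.
\end{equation}

The function $K$ diverges at both ends of the interval. Moreover $(\ln K)''\ge2c^{-2}+2(1-c)^{-2}-4>0$, so it has a unique minimum,
\begin{equation}
K_*=K(c_*)\approx28.00,\qquad c_*\approx0.390.
\end{equation}
The bracket in Eq.~(\ref{main}) equals $S_c^{-1/2}$. Its second term is at most one, so the maximizing $c$ tends to $c_*$ and satisfies $C>M/c$ for large $C$. Section~\ref{Sec:side} therefore shows that the value~(\ref{main}) is approached by stable systems. The converse, that no parameters give less noise, is proved in App.~\ref{app:bound}. In particular,
\begin{equation}
\lim_{C\to\infty}C\,S_{\rm opt}(C)=K_*\approx28.0.
\end{equation}

For large $C$ the optimal parameters are
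\begin{equation}
s\approx2.8,\quad\Delta\approx-0.39\Lambda,\quad\delta_c=\Lambda,\quad\kappa\approx0.98\Lambda,
\end{equation}
with $\Lambda\gg C\gamma$, and the half width of the dip is $\Gamma\approx0.30\sqrt C\,\gamma$. The choice $c=0.39$ is admissible for all $C\ge14$. It gives $S_c\approx0.13$ for $C=10^2$ and $S_c\approx0.021$ for $C=10^3$, that is, 8.9 and 16.7~dB of squeezing. A tenfold increase of $C$ now gains 10~dB asymptotically.

The first step of App.~\ref{app:bound} also shows that saturation is indispensable. If $CS$ stays bounded as $C\to\infty$, then $s$ stays away from zero. The scaling $1/C$ is thus out of reach throughout the weak-excitation regime considered in Refs.~\cite{FZM,Habibian}.

\section{Effect of losses and of a finite atom number}
\label{Sec:finite}

If only a fraction $\eta$ of the photons leaving the cavity is detected, then $S$ is replaced by $1-\eta+\eta S$. The optimal parameters are unchanged, with $C$ defined by the total decay rate.

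The order of limits in Eq.~(\ref{Sdef}) matters. For given parameters and a given detection time, the corrections vanish as $N^{-1/2}$. We have not bounded them uniformly in $C$ or in time. As a rough estimate, fluctuations of the dressed populations shift the dip by about $C/\sqrt N$. Compared with $\Gamma\sim\sqrt C$, this adds noise of order $C/N$. We therefore expect, but have not proved, that Eq.~(\ref{main}) applies for $N\gg C^2$. It makes no statement about a few strongly coupled atoms.

The result does settle the qualitative question of collective enhancement. At any fixed $g$, the couplings $g_j=\pm G/\sqrt N$ are realized for large $N$ by placing the atoms close to the nodes. With enough atoms, and with suitable $\kappa$, drive, and detection time, the noise can thus be made smaller than any given value.

\section{Conclusion}
\label{Sec:concl}

We have found the lowest quadrature noise that many identically driven two-level atoms can generate in a single-mode resonator. As a degenerate parametric amplifier, the array is limited by its own fluorescence to $\frac53(3C)^{-1/5}$. When it is saturated and coupled to the cavity through its Mollow sidebands, it reaches the value in Eq.~(\ref{main}), asymptotically $28.0/C$. For large $C$ this is the exact optimum of the model.

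The proof does not provide a numerical value for $C_0$. Below $C_0$, Eq.~(\ref{Sc}) remains attainable whenever $C>M/c$, but it need not be optimal. It also remains open how much can be gained by giving the atoms different detunings or by modulating the drive, and what the optimal scaling is at fixed single-atom coupling.

\appendix

\section{The limit of many atoms}
\label{app:N}

We start with the cavity in the vacuum and each atom in its single-atom steady state. Besides $\hat O$, we define
$$\tilde O=\sqrt N\sum_j\frac{g_j^2}{G^2}(O_j-\av{O}_0).$$
The exact Heisenberg-Langevin equations of the model~(\ref{ME}) consist of Eq.~(\ref{HLa}) and of Eq.~(\ref{HLO}) with the additional term
\begin{equation}\label{rem}
\frac{\ii G}{\sqrt N}\Big(a\da\widetilde{[\sigma,O]}-\widetilde{[O,\sigma\da]}\,a\Big).
\end{equation}
The exact force is
$$F_O=\sqrt2\sum_j\frac{g_j}{G}\big([O_j,\sigma_j\da]b_j+b_j\da[\sigma_j,O_j]\big),$$
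where the $b_j$ are independent vacuum inputs. Its correlations are those of Eq.~(\ref{Qdef}), up to terms of the form $\av{\tilde O'}/\sqrt N$. It therefore suffices to bound moments up to fourth order uniformly in $N$.

Call \emph{elementary} the operators $a,a\da,\hat O,\tilde O$ with $O\in\{\sigma,\sigma\da,\sigma_z\}$. The atomic ones are sums of single-atom operators of norm $O(N^{-1/2})$. Call an \emph{average} any sum $\sum_jo_j$ of single-atom operators with $\|o_j\|=O(1/N)$. Averages include the constants and have uniformly bounded norm. The commutator of an elementary operator with an elementary operator, or with an average, is an average.

For elementary $x$, the operator ${\cal L}\da x$ is a sum of a fixed number of products of an elementary operator and an average. For $x=\tilde O$ this follows from $\sqrt N g_j^3=O(1/N)$. On products one has
$${\cal L}\da(xy)=({\cal L}\da x)y+x\,{\cal L}\da y+\sum_L[L\da,x][y,L],$$
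where $L$ runs over the jump operators.

Let $\Phi=\sum_w\av{w\da w}$, where $w$ runs over the products of at most two elementary operators, including the identity. Then ${\cal L}\da(w\da w)$ contains two kinds of terms. The first kind has at most four elementary factors and one average. The second has at most two elementary factors and two operators of norm $O(N^{-1/2})$ acting on the same atom $j$, summed over $j$.

Commuting a single-atom operator through an elementary one produces a single-atom operator of smaller order. The two factors in the second kind of term can thus be brought together into an average. After reordering, we have a bounded number of terms $w'^\dagger Dw''$, with $D$ an average. The Cauchy-Schwarz inequality gives $|\av{w'^\dagger Dw''}|\le\|D\|\Phi$. Hence $\dot\Phi\le b\Phi$, with $b$ independent of $N$.

Initially the atoms are independent and the operators are centered, so $\Phi(0)$ is uniformly bounded. Then so is $\Phi(t)$ on $[0,T]$. The term~(\ref{rem}) has root mean square $O(N^{-1/2})$, and the force correlations differ from Eq.~(\ref{Qdef}) by the same order. By variation of constants, $\av{X_TX_T\da}$ differs from its value in the linear theory by $O(N^{-1/2})$. If the linear system is stable, the limit $T\to\infty$ gives its stationary spectrum.

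\section{Derivation of the spectrum}
\label{app:S}

The single-atom generator acts as
\begin{align*}
{\cal A}\sigma&=(\ii\Delta-1)\sigma+\ii\Omega\sigma_z,\\
{\cal A}\sigma_z&=-2(\sigma_z+1)+2\ii\Omega(\sigma-\sigma\da).
\end{align*}
Its steady state has $\av{\sigma}_0=-\ii\Omega/[(1+s)(1-\ii\Delta)]$ and $\av{\sigma\da\sigma}_0=(1+s)|\av{\sigma}_0|^2$. Given $Y_1$ and $Y_2$, we choose
$$O=(1+s)(W_1\sigma+W_2\sigma\da)+\zeta\sigma_z$$
such that $(-\ii\omega-{\cal A})O=C(Y_1\sigma+Y_2\sigma\da)$ up to a constant. This requires
\begin{align*}
(1-\ii\omega-\ii\Delta)W_1-2\ii\Omega\zeta/(1+s)&=C'Y_1,\\
(1-\ii\omega+\ii\Delta)W_2+2\ii\Omega\zeta/(1+s)&=C'Y_2,\\
\ii\Omega(1+s)(W_1-W_2)&=z\zeta.
\end{align*}
The commutators are
\begin{align*}
[O,\sigma\da]&=-(1+s)W_1\sigma_z+2\zeta\sigma\da,\\
[\sigma,O]&=-(1+s)W_2\sigma_z+2\zeta\sigma.
\end{align*}
Thus $V_1=W_1+2\zeta\av{\sigma}_0^*$ and $V_2=W_2+2\zeta\av{\sigma}_0$. Eliminating $\zeta$ gives Eqs.~(\ref{at}). Furthermore,
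\begin{align*}
Q_1={}&(1+s)^2|W_1|^2+4|\zeta|^2\av{\sigma\da\sigma}_0\\
&+4(1+s)\re\big(W_1\zeta^*\av{\sigma}_0\big)\\
={}&(1+s)\big(|V_1|^2+s|W_1|^2\big),
\end{align*}
and likewise for $Q_2$.

In the Fourier domain, Eq.~(\ref{HLO}) for this $O$ reads
$$C(Y_1\hat\sigma+Y_2\hat\sigma\da)=\ii G(V_2a\da-V_1a)+F_O.$$
We multiply Eq.~(\ref{HLa}) by $Y_1$ and its adjoint by $-Y_2$, add them, and insert this relation. Using Eq.~(\ref{cav}) we obtain
$$2\kappa(f_1a-f_2a\da)=\sqrt{2\kappa}\,(Y_1a_{\rm in}-Y_2a_{\rm in}\da)-\frac{\ii\kappa}{G}F_O.$$
The output quadrature is therefore
\begin{equation}
X=r_1a_{\rm in}-r_2a_{\rm in}\da-\ii F_O/\sqrt{2C}.
\end{equation}
The orderings $\av{XX\da}$ and $\av{X\da X}$ give Eq.~(\ref{S}) with $n=1$ and $n=2$, respectively. They are equal because $X(t)$ commutes with $X(t')$.

\section{The optimum at zero frequency}
\label{app:zero}

At $\omega=0$ we choose the common phase so that $f_2=f_1^*$. The amplitudes with $n=2$ are then the conjugates of those with $n=1$, and we drop the index. Equations~(\ref{at}) become
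\begin{equation}\label{zero}
C'Y=2W-(1+\ii\Delta)V,\quad W-V=s(\Delta+\ii)w,
\end{equation}
where $w=\im W$. With $V=|V|{\rm e}^{\ii\theta}$ one has $(1-s)w=|V|\sin\theta$, and
\begin{align}
C'p&=2\re(WV^*)-|V|^2\nonumber\\
&=|V|^2+2sw|V|(\Delta\cos\theta+\sin\theta).\label{pzero}
\end{align}

For the lower bound it suffices to consider sequences with $C\to\infty$ and $S\to0$. Below, $\simeq$ means that the ratio tends to one. Equations~(\ref{S}) and (\ref{flux}) give $|Y|\to1$ and $p\to1$. The first line of Eq.~(\ref{pzero}) gives
$$\sqrt s\,C'p\le2\sqrt s\,|V||W|\le C'S.$$
Hence $s\to0$. Also $|V|^2\le C'S=o(C)$, so the second line gives
\begin{equation}\label{c1}
C\simeq2s|\Delta||V|^2|\sin\theta\cos\theta|.
\end{equation}
It follows that $s|\Delta\sin\theta|\to\infty$. Equation~(\ref{zero}) then yields $|W|\simeq s|\Delta V\sin\theta|=o(|\Delta V|)$, and consequently $C\simeq|\Delta V|$. Comparison with Eq.~(\ref{c1}) shows that $2s|V\sin\theta\cos\theta|\simeq1$. Therefore
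\begin{equation}\label{AB}
S\ge\frac QC\simeq\frac{1}{4Cs^2\sin^2\theta\cos^2\theta}+Cs^3\sin^2\theta.
\end{equation}
Call the two terms $A_1$ and $A_2$. The inequality of arithmetic and geometric means gives $A_1+A_2\ge5(A_1^3A_2^2/108)^{1/5}$. Moreover,
$$A_1^3A_2^2=\frac{1}{64C\sin^2\theta\cos^6\theta}\ge\frac{4}{27C}.$$
This proves the lower bound in Eq.~(\ref{S0}). Both inequalities are equalities for $\theta=\pi/6$ and $s=2(3C)^{-2/5}$.

To attain the bound, take these values and $\Delta=\beta\sqrt3\,sC/2$, with $\frac12\le\beta\le2$. Determine $W$ and $Y$ from Eq.~(\ref{zero}), and normalize so that $|Y|=1$. Then $|V|\simeq C/\Delta$, and Eq.~(\ref{pzero}) gives $p\to1/\beta$ uniformly in $\beta$. By continuity, $p=1$ for some $\beta=1+o(1)$. With $\delta_c/\kappa=\im(V/Y)$, Eq.~(\ref{cav}) holds for $f=Y$. Thus $r=0$ and $S=Q/C\simeq\frac53(3C)^{-1/5}$.

It remains to check stability. At $\omega=0$ the matrix in Eq.~(\ref{char}) has the eigenvector $(Y,Y^*)$ with eigenvalue $2$. Its trace shows that the other eigenvalue is
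$$2\re\chi_{11}(0)=\frac{2C'}{(1+s)(1+\Delta^2)}>0.$$
Let $\kappa\to0$ at fixed $C$ and $\delta_c/\kappa$, which leaves $S(0)$ unchanged. Two damping rates are then asymptotically $\kappa$ times these eigenvalues. The other three tend to those of the Bloch equations. The system is therefore stable for small $\kappa$.

\section{Proof of the global lower bound}
\label{app:bound}

Let $S_*(C)=\min_cS_c$ be the value claimed in Eq.~(\ref{main}). Note that $S_*(C)<K_*/C$. Suppose that there is a sequence of parameters with $C\to\infty$ and $S<S_*(C)$. We derive a contradiction, passing to subsequences where needed.

Equations~(\ref{at}) and (\ref{cav}) are invariant under complex conjugation together with a sign change of $\omega,\Delta,\delta_c$. They are also invariant under the exchange $1\leftrightarrow2$ together with a sign change of $\Delta,\delta_c$. We may thus assume $\omega\ge0$ and $\Delta\le0$.

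\subsection{Scaling of the parameters}

This step uses only that $CS$ is bounded. By Eqs.~(\ref{S}), (\ref{flux}), and (\ref{tri}), we have $r_n\to0$, $|Y_n|\to1$, $p_n\to1$, and $|V_n|\ge1-o(1)$. Since $Q_n$ is bounded, so are $s$, $V_n$, and $\sqrt s\,W_n$. In particular, $C'\to\infty$.

Combining Eqs.~(\ref{at}) in pairs gives
\begin{align*}
C'Y_1&=(1-\ii\omega-\ii\Delta)V_1+s(1-\ii\Delta)(W_1-W_2),\\
C'Y_2&=(1-\ii\omega+\ii\Delta)V_2-s(1+\ii\Delta)(W_1-W_2).
\end{align*}
Multiplying the first equation by $V_1^*$ and taking the real part shows that $C'=O(\sqrt s\,|1+\ii\Delta|)$. Hence $|\Delta|\to\infty$. The second equation then gives $\omega+|\Delta|=O(\sqrt s\,|\Delta|)$. Therefore $s$ is bounded away from zero, the $W_n$ are bounded, and $\omega=O(|\Delta|)$.

Next, multiplying Eq.~(\ref{at1}) by $V_1^*$ gives $C'p_1\le|z||W_1||V_1|$. Thus $\omega\to\infty$ and $C'=O(\omega)$. Equation~(\ref{at1}) itself now yields $|\Delta|=O(\omega)$.

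We define
$$\tau=\frac{|\Delta|}{c\,\omega},\qquad\mu=\frac{C'}{\omega}>0.$$
We may assume that $c$ converges in $(0,1)$, that $\tau$ converges in $(0,\infty)$, and that $\mu$ and all amplitudes converge. The limit of $\mu$ may be zero. In any case $1/\omega=\mu/C'=o(\mu)$.

\subsection{The limiting problem}

Dividing Eqs.~(\ref{at}) by $-\ii\omega$ gives, with errors $o(\mu)$,
\begin{gather}
W_1=\tau cV_1+\ii\mu Y_1,\qquad W_2=-\tau cV_2+\ii\mu Y_2,\nonumber\\
W_1-V_1=W_2-V_2=-s\tau c\,(W_1-W_2).\label{lim}
\end{gather}
Let $V_\pm=(V_1\pm V_2)/2$ and $Y_\pm=(Y_1\pm Y_2)/2$. Using $1+2s=c^{-2}$ we find
\begin{align*}
V_+-(\tau/c)V_-&=\ii\mu Y_++o(\mu),\\
V_--\tau cV_+&=\ii\mu Y_-+o(\mu),
\end{align*}
and hence
\begin{align*}
\mu^{-1}(1-\tau^2)V_+&=\ii(Y_++\tau Y_-/c)+o(1),\\
\mu^{-1}(1-\tau^2)V_-&=\ii(Y_-+\tau cY_+)+o(1).
\end{align*}
Choose the common phase so that $Y_{1,2}\to{\rm e}^{\pm\ii\psi}$. The right-hand sides then have a nonzero limit, and so does $(V_+,V_-)$. Consequently $\mu/(1-\tau^2)$ tends to a finite number $\nu\ne0$. The limiting amplitudes are
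\begin{align*}
V_1&=\nu[\ii(1+\tau c)\cos\psi-(1+\tau/c)\sin\psi],\\
V_2&=\nu[\ii(1-\tau c)\cos\psi+(1-\tau/c)\sin\psi],\\
W_1&=\nu\{\ii[1+\tau c-\tau^2(1-c^2)]\cos\psi\\
&\qquad\quad-(1+\tau c)\sin\psi\}.
\end{align*}

By Eq.~(\ref{match}), $V_n/Y_n=1+\ii\xi_n$ in the limit. The real and imaginary parts give
\begin{align}
1&=-\nu\tau\,(c^{-1}-c)\sin\psi\cos\psi,\label{norm}\\
\xi_{1,2}&=\nu[(1\pm\tau c)\cos^2\psi+(1\pm\tau/c)\sin^2\psi].\label{xis}
\end{align}
Thus $\xi_1+\xi_2=2\nu$. Along the sequence, however, $\xi_1+\xi_2=2\omega/\kappa\ge0$. We conclude that $\nu>0$, and so $\tau\le1$ in the limit. A single cavity mode can match the atomic dispersion only at or beyond the Mollow sideband.

Eliminating $\nu$ with Eq.~(\ref{norm}), we obtain
\begin{equation}
Q_1=\frac{1+c^2}{2(1-c^2)^2}\left[\frac{R}{\sin^2\psi}+\frac{I}{\cos^2\psi}\right],
\end{equation}
where
\begin{align*}
R&=(\tau^{-1}+c)^2+s[\tau^{-1}+c-\tau(1-c^2)]^2,\\
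I&=(\tau^{-1}+c^{-1})^2+s(\tau^{-1}+c)^2.
\end{align*}
The quantities being squared are positive and strictly decreasing in $\tau$ on $(0,1]$. At $\tau=1$ one has $R=c^2I=(1+c)^2(3-c^2)/2$. The bracket in $Q_1$ is at least $(\sqrt R+\sqrt I)^2$. Therefore
$$Q_1\ge K(c),$$
with equality only for $\tau=1$ and $\tan^2\psi=c$.

On the other hand, $Q_1\le CS<K_*$ along the sequence. The limit must thus have $c=c_*$, $\tau=1$, and $\tan^2\psi=c_*$. It follows that $\mu\to0$. Equations~(\ref{norm}) and (\ref{xis}) then give
$$\xi_2\to0,\qquad\xi_1\to\bar\xi=2\nu=\frac{2\sqrt{c_*}}{1-c_*}.$$

\subsection{First order in $\mu$}

We return to the sequence, and $c$ denotes its value there. We know that $\tau=1-\mu/\bar\xi+o(\mu)$, that $Y_1/V_1\to1/(1+\ii\bar\xi)$, and that $Y_2/V_2\to1$. Set $e_n=W_n/V_n$. Equation~(\ref{lim}) shows that $\im e_n=O(\mu)$. With $\bar\xi^2/(1+\bar\xi^2)=4c_*/(1+c_*)^2$ it also gives
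\begin{align*}
\re e_1&=c+\frac{c\mu}{\bar\xi}\,\frac{(1-c)(3+c)}{(1+c)^2}+o(\mu),\\
\re e_2&=-c+\frac{c\mu}{\bar\xi}+o(\mu).
\end{align*}
The second line of Eq.~(\ref{lim}) implies $V_1/V_2=(1-e_2)/(1-e_1)+o(\mu)$. Hence
$$\left|\frac{V_1}{V_2}\right|=q\left[1+\frac{2c\mu}{\bar\xi(1+c)^2}\right]+o(\mu).$$
Both $|e_1|$ and $|V_1/V_2|$ thus exceed their values $c$ and $q$ by positive multiples of $\mu$, while $|e_2|=c+O(\mu)$.

Write $u=|V_2|$, which tends to one. There are constants $k_1,k_2>0$ such that, far enough along the sequence,
\begin{equation}\label{first}
Q_1\ge K(c)u^2+k_1\mu,\qquad Q_2\ge M(c)u^2-k_2\mu.
\end{equation}

Let $v$ and $S_c$ be given by Eqs.~(\ref{choice}) and (\ref{Sc}) for the same $c$ and $C$. By assumption $S<S_c=Kv^2/C$. Since $CS\ge Q_1$, the first inequality in Eq.~(\ref{first}) gives
$$0<k_1\mu<K(v^2-u^2).$$
In particular $u<v<1$, and Eq.~(\ref{tri}) gives $|r_2|\ge1-u>0$. We now use Eq.~(\ref{S}) with $n=2$, the second inequality in Eq.~(\ref{first}), and the second form of Eq.~(\ref{Sc}). With $k=M+k_2K/k_1$, which is bounded, we find
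\begin{align*}
S-S_c&\ge(1-u)^2-(1-v)^2-\frac kC(v^2-u^2)\\
&\ge2(v-u)\left(1-v-\frac kC\right).
\end{align*}
Because $1-v\simeq\sqrt{(K-M)/C}$, the last expression is positive for large $C$. This contradicts $S<S_c$. Hence $S\ge S_*(C)$ for all parameters once $C$ is large enough, which completes the proof of Eq.~(\ref{main}).

\end{document}
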